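\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{Arrest of Domain Growth by Wetting Particles in a Binary Mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that particles coated by one component of a phase-separating mixture
keep the domain size bounded, as the simulations of Ginzburg {\it et al.}\
suggested. In every dimension $d\ge2$, for any particle mobility, and with or
without noise, the broken-bond length has a ceiling proportional to $1/n$ at
small particle density $n$. For fixed hard particles and for slowly diffusing
porous ones, weak noise brings the length up to this order, far beyond the
interparticle distance. In two dimensions, at any positive density and
temperature, these two kinds of particles also prevent long-range order,
uniformly in the averaging time and the system size.
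\end{abstract}
\maketitle

A quenched binary mixture coarsens without limit, and solid fillers offer a
practical way to restrain this process. Tanaka {\it et al.}~\cite{Tanaka} saw
the effect in polymer mixtures containing glass beads. Ginzburg
{\it et al.}~\cite{Ginzburg} reproduced it in two-dimensional simulations of
Brownian particles coated by one fluid. They found a departure from the
$t^{1/3}$ law at domain sizes near the particle spacing, and proposed a small
power or a logarithm for later times. They also conjectured that the growth
finally stops, and that the slowing down persists in three dimensions. A
mean-field theory~\cite{Kinetic} and further simulations~\cite{Later} followed,
but to our knowledge the arrest has not been derived from a microscopic model.
The nearest rigorous results concern other situations: the $t^{1/3}$ upper
bound without particles~\cite{KO}, the pinning of one nonconserved interface by
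fixed obstacles~\cite{Pinning}, and the equilibrium states of disordered
systems~\cite{AW,Rounding}.

In this Letter, we establish three results. The first bounds the length
measured in Ref.~\cite{Ginzburg}, in the model used there and in its analog in
any higher dimension. The second shows that, in two dimensions and with thermal
noise, the order-parameter correlations themselves stop spreading. It covers a
class of mobile particles that keep the mixture permanently out of equilibrium.
The third determines how the final broken-bond length depends on the density.

We use a periodic lattice of $V=L^d$ sites, $d\ge2$, with an order parameter
$\Psi_x$ whose bulk values are $1$ in phase A and $-1$ in phase B. The particle
centers are Poisson distributed with density $n$. They rest or perform
independent random walks, unaffected by the fluid as in Ref.~\cite{Ginzburg},
and so they are Poisson distributed at all times. A particle at $z$ covers the
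sites $z+\Omega$, where $\Omega$ is a lattice ball comprising the core and its
A coating. Let $s$ be the number of bonds leaving $\Omega$. Let $B$ be the set
of uncovered sites with $\Psi<0$, and let $\theta=|B|/V$; in a separated 50:50
mixture $\theta\approx1/2$. The broken-bond length~\cite{OJK} is
\begin{equation}
R=V/{\cal N},
\end{equation}
where ${\cal N}$ counts the bonds with exactly one end in $B$. Below, $c$
denotes positive constants that may change from line to line and never depend
on the time or on $L$.

Our first result holds for any rule of evolution of $\Psi$.

{\it (i) For every $\epsilon>0$ there is $n_0>0$ with the following property.
If $0<n\le n_0$ and $L$ is large, then at any time
\begin{equation}
1/R\ \ge\ s\,n\,(\theta-\epsilon)
\label{ceiling}
\end{equation}
with probability at least $1-e^{-\kappa V}$, where $\kappa>0$ is independent of
the time and of $L$.}

The bound therefore holds simultaneously over $e^{\kappa V/2}$ time steps. For
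$n>n_0$ it holds with $n_0$ in place of $n$, since we may ignore a random
subset of the particles. Fixing the particle number multiplies the failure
probability by only $O(V^{1/2})$.

To prove (i), fix a small $\delta$ and put $\alpha=(\delta^2/2d)^d$. Pack the
lattice with cubes $Q$ of side $b=\lfloor n^{-3/4}\rfloor$, leaving out at most
$\delta V$ sites. As $n\to0$, we have $nb\to0$ and $nb^d\to\infty$. Call a
particle in $Q$ regular if it lies at least $\delta b$ from the faces and no
lattice line through it meets another particle centered in $Q$. The number
satisfying the first condition is Poisson, with mean at least
$(1-3d\delta)nb^d$. The mean number violating the second is at most
$c(nb)nb^d$. For small $n$, therefore, with probability at least $1-\delta/2$,
the cube has at least $(1-4d\delta)nb^d$ regular particles; we then call it
good. The cubes are independent. By the Chernoff bound, all but a fraction
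$\delta$ of them are good, with probability at least $1-e^{-\kappa V}$.

Take such a configuration and any set $B$ of uncovered sites. We may assume
${\cal N}\le snV$. Let $a_Q=|Q\setminus B|$, and let ${\cal N}_Q$ count the
broken bonds inside $Q$. The isoperimetric inequality for a cube~\cite{BL} is
\begin{equation}
{\cal N}_Q\ge\min(a_Q,\,b^d-a_Q)^{1-1/d}.
\label{iso}
\end{equation}
Cubes with $\alpha<a_Q/b^d<1-\alpha$ thus fill a volume at most
$b{\cal N}/\alpha$, which is below $\delta V$ for small $n$. Cubes with
$a_Q/b^d\ge1-\alpha$ contain at most $\delta V$ sites of $B$. Hence the good
cubes with $a_Q\le\alpha b^d$ fill a volume at least $(\theta-4\delta)V$.

In such a cube, extend each of the $s$ bonds leaving a regular particle to a
straight ray ending on a face. These rays share no bonds, each has at least
$\delta b$ sites, and a site lies on at most $2d$ of them. A ray that meets $B$
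contains a broken bond. By Eq.~(\ref{iso}), the number of rays that miss $B$ is
at most $2da_Q/\delta b\le2d\alpha^{1/d}{\cal N}_Q/\delta=\delta{\cal N}_Q$.
Therefore $(1+\delta){\cal N}_Q\ge s(1-4d\delta)nb^d$. Summing over the cubes
and taking $\delta$ small gives Eq.~(\ref{ceiling}). The coefficient $s$ is the
best possible for a bound valid for all $B$, as a slab with its covered sites
removed shows.

Since $R$ counts the coatings as interfaces, (i) leaves room for ever larger B
domains sprinkled with particles. To exclude these, we must specify the
dynamics. Call a bond cut if it has a covered end, and free otherwise. The
Ginzburg-Landau free energy with the wetting condition $\Psi=1$ is
\begin{equation}
{\cal F}=\sum_xW(\Psi_x)+\frac C2\sum_{\rm free}(\Psi_x-\Psi_y)^2
+\frac C2\sum_{\rm cut}\left[(\Psi_x-1)^2+(\Psi_y-1)^2\right],
\label{F}
\end{equation}
where $W(\Psi)=u(\Psi^2-1)^2/4$ and $u,C>0$. Variables on covered sites
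interact with no others. With $\mu_x=\partial_x{\cal F}$ and
$\partial_x=\partial/\partial\Psi_x$, the Cahn-Hilliard equation with noise is
\begin{equation}
\dot\Psi=-{\cal M}\mu+\xi,\qquad
\langle\xi_x(t)\xi_y(t')\rangle=2T{\cal M}_{xy}\delta(t-t').
\label{CH}
\end{equation}
Here $({\cal M}\mu)_x=\sum_y(\mu_x-\mu_y)$, summed over the conducting bonds at
$x$. The initial values $\Psi^0_x$ are independent centered Gaussians of a
fixed positive variance, independent of the particles.

We treat two cases. In case I the particles are hard and fixed: only free bonds
conduct, and the hopping rate $D$ is zero. In case II they are porous and
mobile: all bonds conduct, and each particle hops to each neighboring site at
rate $D\ge0$ without altering $\Psi$. The wetting condition is the same in both
cases. The hops ignore ${\cal F}$, so they violate detailed balance.

An overbar will denote the average over the particles, the initial data, the
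noise, and times in $[0,t]$. For a cube $Q_\ell$ of side $\ell$, let
\begin{equation}
S_\ell(t)=\overline{\Big(\ell^{-d}\sum_{x\in Q_\ell}\Psi_x\Big)^2}.
\end{equation}
Unlimited coarsening would drive $S_\ell$ to the square of the bulk order
parameter for every $\ell$. The following statements hold in both cases.

{\it (ii) Let $d=2$, $n>0$ and $T>0$. For every $\epsilon>0$ there are $\ell_0$
and $D_0>0$ such that}
\begin{equation}
S_\ell(t)\le\epsilon\qquad\mbox{for all }t>0,\quad
\ell_0\le\ell\le L,\quad D\le D_0.
\label{arrest}
\end{equation}

{\it (iii) Let $d\ge2$. There are positive $n_1,c_1,c_2,c_3$ such that, whenever
$0<T\le n\le n_1$, we have for sufficiently large $t$ and $L$ and sufficiently
small $D$}
\begin{equation}
c_1n\le\overline{1/R}\le c_2n,\qquad
S_\ell(t)\ge1/8\quad\mbox{for }\ell\le c_3/n.
\label{final}
\end{equation}

The proofs start from two balance laws. The matrix ${\cal M}$ does not depend
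on time. Call the connected components of the conducting bonds clusters, and
let $K_0$ be the cluster of the origin. The increment $\chi=\Psi-\Psi^0$ sums
to zero on each cluster, so ${\cal M}^{-1}\chi$ is defined. Let $\Pi$ be the
operation of averaging over clusters, and let $P=1-{\cal M}/4d$, a symmetric
stochastic matrix with spectrum in $[0,1]$. For each integer $k\ge0$, It\^o's
formula gives
\[
\frac d{dt}E\,[\chi\cdot P^k{\cal M}^{-1}\chi]
=-2E\,[P^k\chi\cdot\mu]+2T\,E\,{\rm tr}(P^k-\Pi),
\]
where $E$ is the ensemble average. The quantity differentiated is nonnegative
and vanishes initially. By translation invariance,
\begin{equation}
\overline{(P^k\chi)_0\,\mu_0}\le T\,E\left[(P^k)_{00}-|K_0|^{-1}\right].
\label{balance}
\end{equation}
For $k=0$, H\"older's inequality bounds the left side below by
$uM-c(1+M^{3/4})$, where $M=\overline{\Psi_0^4}$. Hence, for all $t$ and $D$,
\begin{equation}
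\overline{\Psi_0^4}\le c,
\label{moment}
\end{equation}
with $c$ independent of $n$, and also of $T$ when $T\le1$.

The second law is the usual entropy balance~\cite{GPV,Fritz}. Let $f$ be the
density of $\Psi$ given the current particle positions, and put
$v_{xy}=(\partial_x-\partial_y)({\cal F}+T\ln f)$. Expressions attached to a
bond $xy$ are set to zero when it does not conduct. Equation~(\ref{CH}) lowers
$E[{\cal F}+T\ln f]$ at the rate $\sum E\,v_{xy}^2$. The hops preserve the
Poisson law, so they do not raise $E\ln f$. Each hop changes ${\cal F}$ by at
most $c\sum(1+\Psi_x^2)$, summed over nearby sites. By Eq.~(\ref{moment}), the
mean power they supply is at most $cDV$. Finally, $E[{\cal F}+T\ln f]$ starts
below $cV$, and it stays above $-cV$ because ${\cal F}\ge\sum W$. Thus
$\overline{v_{xy}^2}\le c(t^{-1}+D)$. Integration by parts gives
\begin{equation}
\left|\overline{(\mu_x-\mu_y)g}-T\,\overline{(\partial_x-\partial_y)g}\right|
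=\left|\overline{v_{xy}g}\right|
\le c\,(t^{-1}+D)^{1/2}\,\big(\overline{g^2}\big)^{1/2}
\label{entropy}
\end{equation}
for smooth $g$, which may also depend on the particles. The choice
$g=\mu_x-\mu_y$ shows that $\overline{(\mu_x-\mu_y)^2}\le c$ for $t\ge1$ and
$D\le1$.

We now identify the late-stage states. Let $\eta_z=1$ if some particle is
centered at $z$, and $\eta_z=0$ otherwise. Take any sequence with
$t,L\to\infty$ and $D\to0$. By Eq.~(\ref{moment}), the time-averaged laws of
$(\eta,\Psi^0,\Psi)$ converge along a subsequence to a translation-invariant
law $\E$ on the infinite lattice. Moments of degree below four converge as
well.

Inequality~(\ref{balance}) survives this limit. To see this, write
$P^k\chi=\Psi-\Psi^0-(1-P^k)\chi$. The only quartic term of $\Psi_0\mu_0$ is
positive, so Fatou's lemma applies to it. The product $\Psi^0_0\mu_0$ is
uniformly integrable because $\Psi^0$ is Gaussian. Since $1-P^k$ contains a
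factor ${\cal M}$, summation by parts turns the last contribution into products
of $\mu_x-\mu_y$ with nearby values of $\chi$. These factors have bounded
second and fourth moments, respectively, so their products are also uniformly
integrable.

There is at most one infinite cluster $K$; let $q$ be its density. In case II
it is the whole lattice. In case I with $d=2$, we use the uniqueness theorem of
Ref.~\cite{GKR}. It applies to any positively correlated site percolation that
is invariant under axis reflections and ergodic under each coordinate shift,
and hence to the uncovered sites. For small $n$ in any dimension, the usual
Peierls estimate on barriers of covered sites gives uniqueness and $1-q\le cn$.

For a stationary field $X$ with a finite $p$th moment, the mean ergodic theorem
shows that $P^kX$ converges in $p$th mean to the average of $X$ over the
cluster. Let $\rho$ and $h$ be the spatial averages of $\Psi$ and $\mu$ over
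$K$; they may be random. The average of $\chi$ vanishes on each finite cluster.
That of $\Psi^0$ vanishes on $K$, by the law of large numbers. Moreover,
$(P^k)_{00}\to|K_0|^{-1}$. Letting $k\to\infty$ in Eq.~(\ref{balance}), and
using $\E\chi_0=0$, we obtain for $q>0$
\begin{equation}
\E[\rho h]\le0,\qquad \E\rho=0.
\label{cov}
\end{equation}

In the limit, the left side of Eq.~(\ref{entropy}) vanishes for all bounded
local $g(\eta,\Psi)$ with bounded derivatives. This identity also holds in
almost every ergodic component of the law of $(\eta,\Psi)$. Indeed, we may
multiply $g$ by a smooth function of averages of such observables over a large
box. The derivatives of this factor vanish as the box grows, and the limiting
averages determine the component. In each component $h$ is constant, and $\eta$
retains its law, since that law is ergodic.

By approximation, $g$ may depend on $\eta$ in any bounded measurable way. Add
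the identities along a path from $x\in K$ to $y$, and average over $y$ with
weights $(P^k)_{xy}$. Each weight tends to zero as $k\to\infty$, while
$(P^k\mu)_x\to h$. So in each component
\[
\E[(\mu_x-h)g;\,x\in K]=T\,\E[\partial_xg;\,x\in K].
\]
This says that the conditional law of finitely many variables in $K$,
multiplied by $\exp[({\cal F}-h\sum\Psi)/T]$, has vanishing derivatives. Each
component is therefore a Gibbs state on $K$ at chemical potential $h$.

Next we show that in two dimensions the equilibrium composition has no jumps.
Let $\langle\cdot\rangle_h$ and $Z(h)$ be the average and the partition
function for the weight $\exp[-({\cal F}-h\sum\Psi)/T]$ on the periodic
lattice, at fixed $\eta$. For $h<h'$ put
$\Delta_x=\langle\Psi_x\rangle_{h'}-\langle\Psi_x\rangle_h$. We claim that
\begin{equation}
E\Delta_0\to0
\label{nojump}
\end{equation}
along any sequence in which $L\to\infty$ and $h,h'$ have a common finite limit.
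By splitting the interval at zero, we may assume $0\le h<h'$ or $h<h'\le0$.

The two signs call for different forms of Eq.~(\ref{F}). Let $\nu_x$ count the
cut bonds at $x$, and let $\phi=1-\Psi$. Then
\begin{align}
{\cal F}&=\sum_x\left[W(\Psi_x)+dC\Psi_x^2-C\nu_x\Psi_x\right]
-C\sum_{\rm free}\Psi_x\Psi_y+{\rm const}
\label{formPsi}\\
&=\sum_x\left[\frac u4\phi_x^4-u\phi_x^3+(u+dC)\phi_x^2\right]
-C\sum_{\rm free}\phi_x\phi_y .
\label{formphi}
\end{align}
In the second form the particles do nothing but dilute a ferromagnet.

We need a moment bound that tolerates changes in Eq.~(\ref{formphi}). Let $H$
be obtained from it by giving the couplings any values in $[0,C]$ and adding
one-site linear and quadratic terms with bounded coefficients. Apply the
identity $\langle\phi_x\,\partial H/\partial\phi_x\rangle=T$ at the site where
$\langle\phi_x^4\rangle$ takes its largest value $M$. It gives
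$uM\le c(1+M^{3/4})$, so $\langle\phi_x^4\rangle\le c$ at all sites. By
interpolation, altering one coupling or one such coefficient changes $\ln Z$ by
at most $c$.

We also use three standard inequalities for ferromagnetic pair couplings.
First, the states at $h<h'$ can be realized jointly with $\Psi_x\le\Psi'_x$ at
all sites~\cite{Preston}, so that $\Delta_x\ge0$. Second, for even quartic site
potentials and nonnegative fields, $\langle\Psi_x\rangle$ is nonnegative and
all its second derivatives in the fields are nonpositive (the GHS
inequality~\cite{EMN}). Third, suppose the weight is a product of even one-site
weights and the exponential of a polynomial with nonnegative coefficients. Then
any two monomials have nonnegative covariance (the Griffiths
inequality~\cite{Ginibre}).

We first prove Eq.~(\ref{nojump}) at the particle surfaces, in the form
\begin{equation}
E[\Delta_0;\ 0\mbox{ is uncovered and }\nu_0>0]\to0.
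\label{surface}
\end{equation}
For $h\ge0$, replace the fields $h+C\nu_y$ in Eq.~(\ref{formPsi}) by
$h+\tau C\nu_y$. By the GHS inequality, $\langle\Psi_x\rangle$ is concave and
nonnegative for $\tau\ge0$, so its slope at $\tau=1$ does not exceed its value.
Summing over $x$ and using the symmetry of the covariance, we find
\[
C\frac d{dh}\sum_y\nu_y\langle\Psi_y\rangle_h
\le\sum_x\langle\Psi_x\rangle_h\le cV.
\]
Thus $E[\nu_0\Delta_0]\le c(h'-h)$, which proves Eq.~(\ref{surface}) for this
sign.

For $h'\le0$ we adapt the fluctuation argument of Aizenman and Wehr~\cite{AW}.
Put $Y=\ln Z(h')-\ln Z(h)$. For a square $Q$ of side $\ell$, let
$G_Q=E[Y|\eta_Q]-EY$. Remove the $O(\ell)$ couplings around a slightly larger
square. The outer factor of $Z$ is then independent of $\eta_Q$, and the inner
one contributes at most $c(h'-h)\ell^2$ to $|Y|$. Hence
$|G_Q|\le c_*\ell+c(h'-h)\ell^2$ for a constant $c_*$. Since $\eta_Q$ takes
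finitely many values, we can pass to a subsequence on which every $G_Q$
converges. The limits are centered, translation covariant, and consistent under
conditioning, and they satisfy $|G_Q|\le c_*\ell$.

These limits vanish. Let $\sigma_\ell^2=EG_Q^2/\ell^2$, and divide a square
$Q'$ of side $j\ell$ into $j^2$ squares $Q_i$ of side $\ell$. The $G_{Q_i}$ are
independent and identically distributed, and consistency gives
\[
(j\ell)^{-2}E\Big(G_{Q'}-\sum_iG_{Q_i}\Big)^2=\sigma_{j\ell}^2-\sigma_\ell^2 .
\]
Along powers of two, $\sigma_\ell$ therefore increases to a limit
$\sigma\le c_*$. As $j\to\infty$, the sum $(j\ell)^{-1}\sum G_{Q_i}$ converges
in law to $\sigma_\ell\zeta$, where $\zeta$ is a standard Gaussian. Since
$|G_{Q'}|\le c_*j\ell$, it follows that
$E(\sigma_\ell|\zeta|-c_*)_+^2\le\sigma^2-\sigma_\ell^2$. Letting
$\ell\to\infty$ forces $\sigma=0$. The subsequence was arbitrary, so $G_Q\to0$
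for every fixed $Q$.

Now let $Q$ contain all centers that could cover the origin or a neighbor.
Compare a given pattern $\eta_Q$ with the empty pattern, keeping $\eta$ fixed
outside $Q$. Let ${\cal B}$ be the set of additional bonds that the pattern
cuts, and give these bonds the coupling $\lambda C$ in Eq.~(\ref{formphi}).
Then
\begin{equation}
Y(\eta_Q)-Y(0)=\frac CT\sum_{xy\in{\cal B}}\int_0^1\gamma_{xy}(\lambda)\,d\lambda,
\qquad
\gamma_{xy}=\langle\phi_x\phi_y\rangle_{\lambda,h}
-\langle\phi_x\phi_y\rangle_{\lambda,h'}.
\label{insertion}
\end{equation}
The odd terms in the exponent of the weight are $(u\phi^3-h\phi)/T$, and their
coefficients are nonnegative. The Griffiths inequality thus gives
$\gamma_{xy}\ge0$. The moment bound controls $\gamma_{xy}$ and its derivative,
so that $\gamma_{xy}(0)^2\le c\int_0^1\gamma_{xy}\,d\lambda$. The average of
Eq.~(\ref{insertion}) over the outside is $G_Q(\eta_Q)-G_Q(0)$, which tends to
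zero. So does the average of each $\gamma_{xy}(0)$.

Suppose the pattern leaves the origin uncovered and covers its neighbor $x$.
Then $x0\in{\cal B}$. At $\lambda=0$ the variable $\phi_x$ is independent of
all others. Its mean $m(h)$ is smooth in $h$, and the cubic term makes it
strictly positive for $h\le0$. Therefore
$\gamma_{x0}(0)=m(h)\Delta_0+O(h'-h)$. Summing over the finitely many patterns
proves Eq.~(\ref{surface}).

To pass from the surfaces to the bulk, we use $\langle\mu_y\rangle_h=h$, that
is,
\[
\langle W'(\Psi_y)+2dC\Psi_y\rangle_h
=h+C\nu_y+C\sum_{z:\,yz\ {\rm free}}\langle\Psi_z\rangle_h .
\]
In the joint realization of the two states, $\Psi'_y-\Psi_y$ is nonnegative,
with mean $\Delta_y$ and bounded fourth moment. Its root mean square is thus at
most $c\Delta_y^{1/3}$. By the Schwarz inequality, the left side changes by at
most $c\Delta_y^{1/3}$ between $h$ and $h'$. Hence $\Delta_z\le c\Delta_y^{1/3}$
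across every free bond.

Follow a lattice axis from an uncovered origin to the first covered site. The
probability that this takes more than $r$ steps tends to zero with $r$,
uniformly in large $L$. Iterating the last inequality from the far end, we see
from Eq.~(\ref{surface}) that $\Delta_0\to0$ in probability. At a covered
origin, $\Delta_0=O(h'-h)$. Since $\Delta_0\le c$, Eq.~(\ref{nojump}) follows.

We can now prove (ii). Let $p_\ell(h)=T\ell^{-2}E\ln Z_{Q_\ell}(h)$, where the
couplings leaving $Q_\ell$ are dropped from Eq.~(\ref{formphi}). No coupling
joins $K$ to its complement, so $p_\ell$ is a sum of two convex functions, one
from each. Along a subsequence they converge, to $p_K$ and $p-p_K$, say. The
function $p_\ell$ differs from its periodic counterpart by $O(1/\ell)$, and the
derivative of the latter is $E\langle\Psi_0\rangle_h$. A kink in $p$ would
therefore contradict Eq.~(\ref{nojump}). Both summands are convex, so $p_K$ is
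differentiable too.

Consider an ergodic component of a late-stage state, and condition on $\eta$
and on the variables outside $Q_\ell\cap K$. Since
$|\phi_x\phi_y|\le(\phi_x^2+\phi_y^2)/2$, the boundary couplings alter $\ln Z$
by at most $c\sum(1+\phi_y^2)$, summed over the outer neighbors of $Q_\ell$.
This has mean $O(\ell)$. Apply Jensen's inequality to
$Z(h')/Z(h)=\langle\exp[(h'-h)\sum\Psi/T]\rangle$, average, and let
$\ell\to\infty$. We obtain $(h'-h)q\rho\le p_K(h')-p_K(h)$ for all $h'$, and so
\begin{equation}
q\rho=p_K'(h).
\end{equation}
For $q>0$, then, $\rho$ is a nonrandom, nondecreasing function of $h$. For two
independent copies, $(\rho_1-\rho_2)(h_1-h_2)$ is nonnegative, and it is
positive whenever $\rho_1\ne\rho_2$. By Eq.~(\ref{cov}) its mean is at most
zero. Hence $\rho$ is constant, and $\E\rho=0$ gives $\rho=0$. The finite
clusters retain their initial content. For any $q$, the spatial average of
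$\Psi$ thus vanishes almost surely, and
\begin{equation}
\E\Big(\ell^{-2}\sum_{x\in Q_\ell}\Psi_x\Big)^2\to0\qquad(\ell\to\infty).
\label{noLRO}
\end{equation}

If (ii) were false, there would be a sequence with $L_j\ge\ell_j\to\infty$,
$D_j\to0$ and $S_{\ell_j}(t_j)>\epsilon$. Tiling the large square with smaller
ones gives $S_{\ell_j}^{1/2}\le S_\ell^{1/2}+c\ell/\ell_j$. Thus
$\liminf_jS_\ell(t_j)\ge\epsilon$ for every fixed $\ell$. If $t_j$ is
unbounded, this contradicts Eq.~(\ref{noLRO}). If $t_j$ is bounded, the content
of $Q_\ell$ changes only through $O(\ell)$ boundary currents, each of bounded
mean absolute integral. The block average then has mean absolute value
$O(1/\ell)$, and interpolation with Eq.~(\ref{moment}) gives
$S_\ell=O(\ell^{-2/3})$. This is again a contradiction, and (ii) is proved.

We turn to (iii), with constants now independent of $n$ and $T$. In an ergodic
component with chemical potential $h$, let $a$ minimize $W(\Psi)-h\Psi$. Then
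$|a|\ge1$ and $h=ua(a^2-1)$. The excess over the minimum is
\[
U(\Psi)=\frac u4(\Psi-a)^2\left[(\Psi+a)^2+2(a^2-1)\right]
\ge\frac u4(|\Psi|-|a|)^2 .
\]
Let $\Lambda=Q_\ell\cap K$. Let ${\cal E}\ge0$ be the sum of the terms of
Eq.~(\ref{F}) that involve $\Lambda$, with $W$ replaced by $U$. The conditional
law on $\Lambda$ is proportional to $e^{-{\cal E}/T}$, so Jensen's inequality
gives
\[
e^{\langle{\cal E}\rangle/2T}\le
\int e^{-{\cal E}/2T}d\Psi_\Lambda\Big/\int e^{-{\cal E}/T}d\Psi_\Lambda .
\]
The numerator is at most $(c\sqrt T)^{|\Lambda|}$. In the denominator, keep only
the region $|\Psi_x-a|\le\sqrt T/|a|$. There each site and each interior free
bond contributes at most $cT$ to ${\cal E}$. A cut bond contributes at most
$ca^2$, and a free bond to an outer site $y$ at most $c(a^2+\Psi_y^2)$. Cut
bonds have density at most $cn$. As $\ell\to\infty$, the mean of
${\cal E}/\ell^d$ is therefore at most $ca^2(T+n)$. Also,
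$\E a^2\le c(1+\E|h|)\le c$ by Eq.~(\ref{moment}).

A site of $K$ with $|\Psi|\le1/2$ costs a fixed positive energy. So does a free
bond of $K$ with $\Psi_x\Psi_y\le0$, counted together with its ends. For
$T\le n$ these defects have density at most $cn$, as do the cut bonds and the
sites outside $K$, which we also count as defects. Every broken bond involves a
defect, which gives the upper bound on $\overline{1/R}$.

Two sites joined by a path of $r$ bonds without defects have
$\Psi_x\Psi_y>1/4$. Hence $\E[\Psi_x\Psi_y]\ge1/4-c\sqrt{(r+1)n}$, which gives
the bound on $S_\ell$. Finally, $\E\Psi_0=0$ and $\E|\Psi_0|\ge1/4$. By the
Schwarz inequality, $\Psi_0<0$ has probability at least
$(\E|\Psi_0|)^2/4\E\Psi_0^2\ge c$. So $\overline\theta$ is bounded below for
small $n$, and (i) gives the lower bound on $\overline{1/R}$. These estimates
hold along every convergent sequence with $t,L\to\infty$ and $D\to0$, which
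proves (iii).

Our results bear directly on the scaling form
$R\propto n^{-1/2}G(tn^{3/2})$ of Ref.~\cite{Ginzburg}. As long as phase B
occupies a fixed positive fraction of the volume, (i) rules out both an
asymptotic power law and a logarithm for $G$. It also confirms the predicted
slowing down in three dimensions. A bounded $G$ would give a final length of
order $n^{-1/2}$. Under the conditions of (iii), the length is instead of order
$1/n$. The original simulations could hardly have told these scales apart. A
core of radius 1 with one coating layer has $s=20$, and for 400 particles on
$256^2$ sites the dilute-limit ceiling $2/sn$ is about 16, while $n^{-1/2}$ is
about 13.

The mechanism behind (ii) is that of Imry and Ma~\cite{IM}: in a
two-dimensional domain, fluctuations in the number of particles compete with
the cost of the boundary. The theorems of Refs.~\cite{AW,Rounding} concern
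equilibrium, and they control the quantity to which the disorder couples. Here
the disorder removes bonds, and it is the Griffiths form (\ref{formphi}),
together with the GHS bound, that transfers the control to the composition. The
passage from small entropy production to Gibbs states follows
Refs.~\cite{GPV,Fritz}, and norms built on ${\cal M}^{-1}$ are a familiar tool
for conserved dynamics. Local equilibrium alone would permit different
compositions in distant regions. Equation~(\ref{cov}) excludes this, even when
mobile particles supply energy forever. Wetting is essential to the argument,
since it produces both the fields $C\nu_x$ and the positive mean $m(h)$.

Several questions remain open. For particles that are both impermeable and
mobile, for fast particles, and for strictly zero noise, we have proved only
(i). Statement (ii) is a time average and is restricted to two dimensions, and
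its proof gives no values for $\ell_0$ or $D_0$. At a fixed $D>0$ it makes
long-range order small, without showing that it vanishes exactly. Hydrodynamic
flow and the force exerted by the fluid on the particles lie outside the model.

\end{document}
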